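# A length–area proof of the large coupling asymptotics of the Lyapunov exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Han–Marx asymptotic formula for the Lyapunov exponent of an analytic one-frequency Schrödinger operator. The proof compares the exponent with its trivial upper bound, the mean of $\log\|A\|$ over a horizontal line, and applies the mean value theorem to the derivative of that bound. It uses no factorization of the potential, no theory of dominated splittings, and no quantization of the acceleration. It also improves the error term to the optimal rate that is uniform in energy and frequency.

## 1. The result

Write $\mathbb T=\mathbb R/\mathbb Z$ and $\mathbb T_h=\{x+iy: x\in\mathbb T,\ |y|\le h\}$. Let $f:\mathbb T\to\mathbb R$ be nonconstant, with a holomorphic extension to a neighbourhood of $\mathbb T_h$. Consider the operator
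$$(H\psi)_n=\psi_{n-1}+\psi_{n+1}+\lambda f(x+n\alpha)\psi_n .$$
For a real energy $E$, put
$$V=E-\lambda f,\qquad A=\begin{pmatrix}V&-1\\1&0\end{pmatrix},\qquad A_n(z)=A(z+(n-1)\alpha)\cdots A(z).$$
The Lyapunov exponent is
$$L(\alpha,\lambda,E)=\lim_{n\to\infty}\frac1n\int_{\mathbb T}\log\|A_n(x)\|\,dx .$$
We estimate the remainder
$$R(\alpha,\lambda,E)=L(\alpha,\lambda,E)-\log|\lambda|-\int_{\mathbb T}\log|E/\lambda-f(x)|\,dx .$$
Constant $f$ must be excluded, here and implicitly in [5], because the last integral would be $-\infty$ at $E=\lambda f$.

### Previous results

Herman [7] proved positivity of $L$ at large coupling for trigonometric polynomials, and Sorets and Spencer [11] proved it for analytic $f$. Simplified proofs of positivity appear in [2, 3, 12]. Duarte and Klein [4] showed that $|R|\le Ce^{-c(\log|\lambda|)^b}$, with $0<b<1$, for Diophantine frequencies on tori of any dimension.

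The best result I know for general analytic $f$ and all irrational frequencies is the following.

**Theorem (Han–Marx [5, Theorem 1.1]).** *Let $0<\rho<\frac12\min(h,1)$. Let $N$ be the maximum, over $\mu\in\mathbb R$, of the number of zeros of $f-\mu$ in $\mathbb T_{2\rho}$, counted with multiplicity. There are $\lambda_0$ and $C$, depending only on $f$ and $\rho$, such that*
$$|R(\alpha,\lambda,E)|\le C|\lambda|^{-2/(2N+1)}$$
*for all irrational $\alpha$, all $E\in\mathbb R$ and all $|\lambda|>\lambda_0$.*

Theirs is the only proof I know. It combines five ingredients:

1. a lower bound for $|f-\mu|$ from [3], which factors out the zeros of every $f-\mu$ and needs semicontinuity in $\mu$ of the zero-free part;
2. a quantitative estimate for dominated splittings [9];
3. Ruelle's regularity theorem for Lyapunov exponents [10];
4. Avila's quantization of the acceleration [1];
5. a Jensen-type formula relating slopes, winding numbers and zeros.

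### What is new

Let $m$ be the largest order to which $f-f(a)$ vanishes at a point $a\in\mathbb T$. Since $f$ has a maximum, $m\ge2$. For a Morse function, $m=2$.

**Theorem 1.** *There are $\lambda_1$ and $C$, depending only on $f$, such that*
$$|R(\alpha,\lambda,E)|\le C|\lambda|^{-1/m}$$
*for all $\alpha\in\mathbb R$, all $E\in\mathbb R$ and all real $\lambda$ with $|\lambda|\ge\lambda_1$.*

Taking $\mu=f(a)$ shows that $m\le N$ for every $\rho$. Hence $1/m>2/(2N+1)$, and Theorem 1 contains the Han–Marx theorem with a strictly better exponent.

Section 2 is the whole proof, and it invokes none of the five ingredients. A single formula for a second derivative, (4) below, does the work of ingredients 1, 3, 4 and 5. A few lines on a scalar recurrence replace ingredient 2. The zeros of $V$ are never located. Uniformity in the energy is automatic, because $V'=-\lambda f'$ does not depend on $E$.

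Section 3 contains two complements that the proof does not need. The threshold $\lambda_1$ can be removed, and the exponent $1/m$ is optimal for every $f$.

**Credit for the ideas.** Complexifying the phase goes back to Herman, and moving to a line on which $V$ is large goes back to Sorets and Spencer. Convexity is used to return to the real axis in [1, 3, 5]. The induction in Step 3 is standard; see [2, Chapter 3] or [8, Lemma 3.1]. Formula (4) is a form of the Ahlfors–Shimizu identity, and Step 2 is a length–area argument in the style of Ahlfors; see [6]. The new observation is that these classical tools apply directly to the trivial upper bound for $L$.

## 2. Proof of Theorem 1

### Constants depending only on $f$

Let $Z$ be the finite set of zeros of $f'$ on $\mathbb T$, and let $d(z)=\operatorname{dist}(z,Z)$. Choose $0<r\le\min(h,1)$ so that $f'$ has no other zeros in $\mathbb T_r$. These zeros have order at most $m-1$, so for some $c>0$,
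$$|f'(z)|\ge c\,d(z)^{m-1}\qquad(z\in\mathbb T_r).\tag{1}$$

Choose an integer $p\ge\#Z$ such that $f$ takes each complex value at most $p$ times in $\mathbb T_r$. This is possible by compactness, since locally $f$ is a constant plus a power of an injective function.

Define $\delta>0$ by
$$c|\lambda|\delta^m=121p.\tag{2}$$
We assume that $4\delta\le r$, that is, $|\lambda|\ge\lambda_1:=(121p/c)(4/r)^m$. We will prove that $|R|\le 8p\delta$.

### Step 1. A common upper bound with bounded slope

We use the Hilbert–Schmidt norm. It is submultiplicative, and $\|A\|^2=2+|V|^2$. For $|y|\le r$, set
$$L(y)=\lim_{n\to\infty}\frac1n\int_{\mathbb T}\log\|A_n\|\,dx,\qquad I(y)=\int_{\mathbb T}\log|V|\,dx,\qquad J(y)=\int_{\mathbb T}\log\|A\|\,dx,$$
where the integrands are evaluated at $x+iy$. By subadditivity, the limit exists and equals the infimum over $n$. The integral $I(y)$ is finite because $V$ is holomorphic and not identically zero. We have
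$$R=L(0)-I(0),\qquad L\le J,\qquad I\le J.$$

For a periodic, nowhere zero, vector-valued holomorphic function $F$,
$$\frac{d^2}{dy^2}\int_{\mathbb T}\log\|F\|\,dx=\int_{\mathbb T}\Delta\log\|F\|\,dx=2\int_{\mathbb T}\frac{\|F\|^2\|F'\|^2-|\langle F',F\rangle|^2}{\|F\|^4}\,dx\ge0.\tag{3}$$
Taking $F=A_n$ and letting $n\to\infty$ shows that $L$ is convex. Taking $F=(V,\varepsilon)$ and letting $\varepsilon\downarrow0$ shows that $I$ is convex. Taking $F=A$ gives
$$J''(y)=4\int_{\mathbb T}\sigma^2\,dx,\qquad\text{where }\ \sigma=\frac{|V'|}{2+|V|^2}.\tag{4}$$

The map $V$ is at most $p$-to-one and has Jacobian $|V'|^2$. Changing variables,
$$\int_{-r}^rJ''(y)\,dy\le4p\int_{\mathbb C}\frac{d\mathrm{Area}(v)}{(2+|v|^2)^2}=2\pi p.$$
Also $J$ is even, since $V(\bar z)=\overline{V(z)}$. Therefore
$$0\le J'\le\pi p\quad\text{on }[0,r].\tag{5}$$

### Step 2. The mean value theorem gives a line on which $V$ is large

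By (5) and the mean value theorem, there is a height $y\in(\delta,2\delta)$ with $J''(y)\le\pi p/\delta$. Fix it. On this line $d\ge\delta$, so (4), (1) and (2) give
$$\int_{\mathbb T}\sigma^2\,dx<\frac p\delta,\qquad\qquad |V'|\ge c|\lambda|\delta^{m-2}d=\frac{121p\,d}{\delta^2}\ge\frac{121p}{\delta}.\tag{6}$$
We claim that on this line
$$|V|\ge2\ \text{ everywhere},\qquad\text{and}\qquad\int_{\mathbb T}|V|^{-2}\,dx\le\frac\delta{10}.\tag{7}$$

By (6), the closed curve $x\mapsto V(x+iy)$ has length greater than $1$. Suppose it meets the disc $|v|<2$. Then it has an arc of length $1$ in the disc $|v|<3$. On that arc,
$$\sigma^2\ge\frac{|V'|^2}{11^2}\ge\frac p\delta\,|V'|.$$
The arc alone therefore contributes at least $p/\delta$ to $\int\sigma^2dx$, contradicting (6). This proves that $|V|\ge2$.

It follows that
$$|V|^{-2}\le\frac32\cdot\frac1{2+|V|^2}=\frac32\cdot\frac{\sigma}{|V'|}\le\frac{3\delta^2}{242p}\cdot\frac\sigma d .$$
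Moreover,
$$\int_{\mathbb T}d^{-2}\,dx\le\#Z\int_{\mathbb R}\frac{dt}{t^2+y^2}\le\frac{\pi p}\delta .$$
By (6) and the Cauchy–Schwarz inequality, $\int|V|^{-2}dx\le3\sqrt\pi\,\delta/242<\delta/10$. This proves (7).

### Step 3. On such a line, $L$ and $I$ are close to $J$

Consider any line on which $|V|\ge2$, and put $v_j=V(x+j\alpha+iy)$. The upper left entry of $A_n(x+iy)$ is $q_0q_1\cdots q_{n-1}$, where
$$q_0=v_0,\qquad q_j=v_j-1/q_{j-1}.$$
By induction, $|q_j|\ge|v_j|-1\ge|v_j|/2\ge1$. Substituting this back into the recurrence gives $|q_j/v_j|\ge1-2/|v_jv_{j-1}|$. Since $\log(1-t)\ge-2t$ on $[0,\frac12]$,
$$\log|q_j|\ge\log|v_j|-\frac4{|v_jv_{j-1}|}\ge\log|v_j|-\frac2{|v_j|^2}-\frac2{|v_{j-1}|^2}.$$

Summing over $j$ and integrating in $x$ gives $L(y)\ge I(y)-4\int|V|^{-2}dx$. Also,
$$J(y)-I(y)=\frac12\int_{\mathbb T}\log(1+2|V|^{-2})\,dx\le\int_{\mathbb T}|V|^{-2}\,dx.$$
Hence, for both $u=L$ and $u=I$,
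$$u(y)\ge J(y)-5\int_{\mathbb T}|V|^{-2}\,dx.\tag{8}$$

### Step 4. Return to the real axis

Let $u$ be $L$ or $I$, and let $y$ be the height from Step 2. By (7) and (8), $u(y)\ge J(y)-\delta/2$. Note that $2y<4\delta\le r$. Using in turn the convexity of $u$, the bound $u\le J$, and (5), we obtain
$$u(0)\ge2u(y)-u(2y)\ge J(y)-\big(J(2y)-J(y)\big)-\delta\ge J(0)-\pi py-\delta .$$
Since $\pi py+\delta\le8p\delta$,
$$L(0),\ I(0)\ \in\ [\,J(0)-8p\delta,\ J(0)\,].\tag{9}$$
Therefore
$$|R|=|L(0)-I(0)|\le8p\delta=8p\Big(\frac{121p}{c}\Big)^{1/m}|\lambda|^{-1/m}.\qquad\blacksquare$$

## 3. Two complements

### No threshold is needed

In a remark after their theorem, Han and Marx state the threshold $\lambda_0=2^{2N+1}$. The next proposition covers this and every other threshold. Their formula for $C$ involves the zero-free parts of the functions $f-\mu$; our constants are expressed through different data.

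**Proposition 2.** *After increasing $C=C(f)$, Theorem 1 holds for every real $\lambda\ne0$.*

*Proof.* Let $t=\lambda_1/|\lambda|>1$. If $|V|\ge2$ on $\mathbb T$, then (8) at height $0$, together with $L,I\le J$, gives $|R|\le5/4$.

Otherwise $|V|\le2+2\lambda_1\max_{\mathbb T}|f|$ on $\mathbb T$. Since $\det A=1$, we then have $0\le L(0)\le J(0)\le C_1(f)$. Now apply (9) to $tV$, whose coupling has modulus $\lambda_1$, so that $\delta=r/4$. This gives
$$0\le J(0)-I(0)\le\log t+\frac12\int_{\mathbb T}\log\big(1+2|tV|^{-2}\big)\,dx\le\log t+2pr.$$

In both cases, $|R|\le C_2(f)+\log t\le(C_2(f)+m)\,t^{1/m}$. $\blacksquare$

### The exponent is optimal

**Proposition 3.** *For every nonconstant real analytic $f$ there is $b>0$ with the following property. For every sufficiently large $\lambda$, there are a real $E$ and an irrational $\alpha$ such that $R(\alpha,\lambda,E)<-b\lambda^{-1/m}$.*

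*Proof.* Absorbing a constant into $E$, we may assume that $f$ has a zero of order $m$ on $\mathbb T$. Put
$$\phi(s)=\int_{\mathbb T}\log|s-f(x)|\,dx.$$
Choose $0<\eta<h$ so that all zeros of $f$ in $\mathbb T_\eta$ are real. For small real $s$, the number of zeros $z_j(s)$ of $f-s$ in $\mathbb T_\eta$, counted with multiplicity, is constant. Jensen's formula for an annulus and the symmetry $f(\bar z)=\overline{f(z)}$ give
$$\int_{\mathbb T}\log|s-f(x+i\eta)|\,dx-\phi(s)=\pi\sum_j\big(\eta-|\operatorname{Im}z_j(s)|\big).$$
The integral on the left is smooth in $s$ near $0$. Hence
$$\phi(s)-\phi(0)=\pi\sum_j|\operatorname{Im}z_j(s)|+O(|s|).$$

A zero $a$ of $f$ with $f(z)\sim\gamma(z-a)^k$ splits into $k$ zeros $a+\zeta+o(|\zeta|)$ of $f-s$, where $\zeta^k=s/\gamma$. Here $k\le m$, with equality for at least one zero. Since $m\ge2$, for at least one sign of $s$ the equation $\zeta^m=s/\gamma$ has a nonreal root. So there are $\epsilon\in\{\pm1\}$ and $B>0$ such that
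$$\phi(\epsilon s)=\phi(0)+Bs^{1/m}+o(s^{1/m})\qquad(s\downarrow0).$$

At $\alpha=0$, the Lyapunov exponent is the mean of the logarithm of the spectral radius of $A(x)$. By Jensen's formula for the polynomial $w^2-V(x)w+1$, this logarithm equals $\int_0^1\log|V(x)-2\epsilon\cos2\pi\theta|\,d\theta$. Taking $E=2\epsilon$, we obtain
$$\begin{aligned}R(0,\lambda,2\epsilon)&=\int_0^1\phi\Big(\frac{2\epsilon(1-\cos2\pi\theta)}\lambda\Big)\,d\theta-\phi\Big(\frac{2\epsilon}\lambda\Big)\\&=B\Big(\frac2\lambda\Big)^{1/m}\Big(\int_0^1(1-\cos2\pi\theta)^{1/m}\,d\theta-1+o(1)\Big).\end{aligned}$$
The last integral is less than $1$, by strict concavity of $t^{1/m}$. Thus $R(0,\lambda,2\epsilon)<-b\lambda^{-1/m}$ for some $b>0$ and all large $\lambda$.

Finally, $L(\alpha,\lambda,E)$ is an infimum of continuous functions of $\alpha$, so it is upper semicontinuous in $\alpha$. The strict inequality therefore persists for all sufficiently small irrational $\alpha$. $\blacksquare$

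The frequency in Proposition 3 depends on $\lambda$, so the proposition does not exclude faster rates at a fixed frequency. In particular, [5] reports a rate $O(|\lambda|^{-1})$ for trigonometric polynomials, announced by Ge and You. By Proposition 3, such a rate cannot be uniform in both $\alpha$ and $E$.
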